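# The stochastic Wright equation: sharp threshold, log-normal mixing, and the uniqueness conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Bosch, van Gaans and Verduyn Lunel proved that Wright's equation with noise coefficient $h$ has a nontrivial invariant measure if $\sup h^2<2r$, and conjectured that it is unique when the noise is nondegenerate. We show that the threshold for existence depends only on the value of $h$ at the extinct state. We prove the conjecture under a mild growth condition on the Lipschitz constants of $h$, and show that it is false for general locally Lipschitz $h$. For constant noise $\sigma$, the distance to equilibrium is $t^{O(1)}\exp(-(\log t)^2/2\sigma^2)$ from every initial condition, so convergence is never exponential.

## 1. Introduction

Let $\mathcal C=C[-1,0]$, with supremum norm $\|\cdot\|$ and closed balls $\mathcal B_R$ centred at $0$. Write $x_t=x(t+\cdot)\in\mathcal C$. *Locally Lipschitz* means Lipschitz on every ball. The stochastic Wright equation is
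$$dy(t)=-r\,y(t-1)(1+y(t))\,dt+(1+y(t))\,h(y_t)\,dW(t),\tag{W}$$
where $r>0$ and $h$ is bounded and locally Lipschitz. We consider solutions $y>-1$. Then $x=\log(1+y)$ solves
$$dx(t)=A(x_t)\,dt+b(x_t)\,dW(t),\qquad A(u)=g(u)-re^{u(-1)},\tag{1}$$
with $b(u)=h(e^u-1)$ and $g=r-b^2/2$.

We study (1) for arbitrary locally Lipschitz $g,b$ with $|g|\le\gamma$ and $|b|\le\beta$, where $\beta>0$. It has unique global strong solutions [1, Prop. 1.2]. Their segments form a strong Markov process with Feller transition kernels $P_t(\varphi)$. Invariant measures are always probability measures.

### Previous results

The best previous result for (1) is [1, Thm. 1.3]: if $0<\inf g\le\sup g\le r$, then the segment process is tight and an invariant measure exists. For (W) this requires $\sup h^2<2r$. No tail bound or convergence rate is given. After [1, Cor. 1.4] it is conjectured that the stationary distribution of $y(0)$ on $(-1,\infty)$ is unique in the presence of noise, which we read as $\inf|h|>0$.

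The papers [2, 3] concern Mackey–Glass equations, and [3] notes that its method does not seem to apply to (W). The ergodic theorems for path-dependent noise in [5, 6, 7] assume global one-sided Lipschitz or Hölder bounds, which $A$ violates. For constant $h$, the noise in (1) is additive, and qualitative ergodicity belongs to the classical theory of [4]. In that case our new claims are the quantitative ones.

### New results

Put
$$\rho(t)=\exp\Big(-\frac{(\log t)^2}{2\beta^2}\Big).$$
Write $f(t)\preceq\rho(t)$ if $f(t)\le t^C\rho(t)$ for some $C$ and all $t\ge2$. Let $d$ be the Kantorovich distance for the metric $1\wedge\|u-v\|$. It metrizes weak convergence, and $d\le d_{TV}$. We use three hypotheses.

- **(H1)** $\liminf g(u)>0$ as $\max u\to-\infty$.
- **(H2)** $1/|b|$ is bounded on every ball.
- **(H3)** For some $k$ and all $R\ge1$, the Lipschitz constants of $g$ and $b$ on $\mathcal B_R$, and $\sup_{\mathcal B_R}1/|b|$, are at most $\exp(e^{kR})$.

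**Theorem A (threshold and tails).**

1. Assume (H1). For every initial condition $\varphi$, the segment process is tight and $\sup_t\mathbb P_\varphi(\|x_t\|\ge R)\preceq\rho(R)$. An invariant measure exists, and every invariant $\mu$ satisfies $\mu(\|u\|\ge R)\preceq\rho(R)$.
2. Assume (H2), and that $\limsup g(u)<0$ as $\max u\to-\infty$. Then $x(t)\to-\infty$ almost surely for every $\varphi$, so there is no invariant measure.

For (W), a nontrivial invariant measure therefore exists whenever $h(-\mathbf 1)^2<2r$, however large $h$ is elsewhere. If $h(-\mathbf 1)^2>2r$ and $\inf|h|>0$, then $y(t)\to-1$ almost surely.

**Theorem B (uniqueness and rate).** Under (H1) and (H3) there is exactly one invariant measure $\mu$, and $d(P_t(\varphi),\mu)\preceq\rho(t)$ for every $\varphi$. If $b$ is constant, the same bound holds for $d_{TV}$.

For (W), (H3) holds if $\inf|h|>0$ and $\operatorname{Lip}(h|_{\mathcal B_R})\le\exp(R^k)$ for some $k$ and all $R\ge2$. This proves the conjecture for all such $h$, including all globally Lipschitz ones.

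**Theorem C (sharpness).** Let $g\equiv\kappa>0$ and $b\equiv\beta$. For every $\varphi$ there is $C$ such that, for all large $t$ and $R$,
$$t^{-C}\rho(t)\le d(P_t(\varphi),\mu)\le d_{TV}(P_t(\varphi),\mu)\le t^C\rho(t),$$
$$R^{-C}\rho(R)\le\mu(u(0)\le-R)\le R^C\rho(R).$$

**Theorem D (the unrestricted conjecture is false).** For all $r>0$ and $0<\sigma_0<\sigma_1<\sqrt{2r}$, there is a locally Lipschitz $h:\mathcal C\to[\sigma_0,\sigma_1]$ such that (W) has two invariant measures on $\{y>-1\}$ under which $y(0)$ has different means.

We do not treat the critical case $h(-\mathbf 1)^2=2r$, nor locate the exact growth rate that separates Theorems B and D.

**Credit for methods.** The threshold has the form of the invasion-rate criteria of persistence theory [8]. Lemma 1 is a stochastic counterpart of Wright's a priori bound [9]. Lemma 4 is a truncation argument of Nagaev type [13], and Lemma 5 localizes the control-and-reimburse coupling of [6]. Bounding convergence from below by comparing tails is an idea from [10]. Theorem D combines Scheutzow's reconstruction of the past from quadratic variation [11] with a hierarchy of memories in the spirit of Bramson and Kalikow [12].

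**Conventions.** A random variable $\xi\ge0$ is *LN* (log-normally bounded) if $\mathbb P(\xi\ge R)\preceq\rho(R)$. It suffices to check this for large $R$. For $c>0$,
$$\rho(ct)\preceq\rho(t),\qquad \sum_{j\ge0}(t+j)^C\rho(t+j)\preceq\rho(t).$$
In particular, finite sums of LN variables are LN.

## 2. A pathwise bound and the proof of Theorem A

Put
$$M(t)=\int_0^tb(x_s)\,dW(s),\qquad B(t)=\int_0^tg(x_s)\,ds+M(t),\qquad I(t)=r\int_{t-1}^te^{x(s)}ds,$$
$$D_t=\max\{|B(s')-B(s)|:\ t\le s\le s'\le t+2,\ s'-s\le1\}.$$
Equation (1) says that, for $0\le s\le t$,
$$x(t)-x(s)=B(t)-B(s)-r\int_{s-1}^{t-1}e^{x}\ \le\ B(t)-B(s).\tag{2}$$
We also use the exponential martingale inequality
$$\mathbb P\Big(\max_{s\le\ell}|M(t+s)-M(t)|\ge a\Big)\le2e^{-a^2/(2\beta^2\ell)}.\tag{3}$$

**Lemma 1.** For every solution and every $t\ge0$,
$$I(t+2)\le e^{D_t}.$$
Moreover, $e^{D_t}$ is LN, with a constant depending only on $\gamma$ and $\beta$.

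*Proof.* For $s\in[t,t+1]$ let $J(s)=r\int_t^se^x$, so that $J(s)\le I(s)$. By (2), $x(s+1)\le x(s)-J(s)+D_t$. Hence
$$I(t+2)=r\int_t^{t+1}e^{x(s+1)}ds\le e^{D_t}\int_t^{t+1}J'(s)e^{-J(s)}ds\le e^{D_t}.$$

Let $L>2+\gamma$ and $n=\lceil L^2\rceil$. Divide $[t,t+2]$ into cells of length $1/n$. If $D_t\ge L$, then either $M$ moves by at least $1$ from the left endpoint of some cell within that cell, or it changes by at least $L-2-\gamma$ between two grid points at distance at most $1$. By (3),
$$\mathbb P(D_t\ge L)\le4ne^{-n/(2\beta^2)}+2(2n+1)^2e^{-(L-2-\gamma)^2/(2\beta^2)}.$$
Take $L=\log R$. ∎

For $t\ge3$, some $s\in[t-2,t-1]$ satisfies $re^{x(s)}=I(t-1)$. Lemma 1 and (2) therefore give
$$\max x_t\le|\log r|+D_{t-3}+2D_{t-2}.\tag{4}$$
Under (H1), fix $\kappa_0,K>0$ such that $A(u)\ge2\kappa_0$ whenever $\max u\le-K$.

**Lemma 2.** Assume (H1). For $t\ge3$,
$$\|x_t\|\le\big(|x(2)|-\kappa_0(t-2)\big)^++\xi,$$
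where $\xi$ is $\mathcal F_t$-measurable and LN. Its constant depends only on $r,\gamma,\beta,\kappa_0,K$, and not on $t$ or the initial law.

*Proof.* The maximum of $x_t$ is controlled by (4). By (2), $\min x_t\ge x(t)-D_{t-2}$, so it remains to bound $x(t)$ from below.

Let $\tau$ be the last time in $[2,t]$ at which $x\ge-K$, with $\tau=2$ if there is none. The drift has integral at least $-\gamma-I(\tau)$ over $[\tau,(\tau+1)\wedge t]$, and it is at least $2\kappa_0$ on $(\tau+1,t]$. Hence
$$x(t)\ge\min\{-K,\ x(2)+\kappa_0(t-2)\}-2\kappa_0-\gamma-\zeta,$$
where
$$\zeta=\max_{2\le s\le t}\big[I(s)+M(s)-M(t)-\kappa_0(t-s)\big].$$

If $\zeta\ge R$, then for some integer $j\ge0$, either $I$ or $|M-M(t)|$ reaches $(R+\kappa_0j)/2$ on $[t-j-1,t-j]\cap[2,t]$. Since $\max_{[a,a+1]}I\le I(a)+I(a+1)$, Lemma 1 shows that the first event has probability $\preceq\rho(R+j)$. By (3), the second has probability at most $2e^{-c(R+j)}$. Summing over $j$ shows that $\zeta$ is LN. ∎

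**Proof of Theorem A(1).** For $\varphi\in\mathcal B_a$, (2) gives
$$\max_{[-1,3]}|x|\le a+2D_0+D_1+I(0)+I(1)+I(2).$$
Here $I(0)\le re^a$, $I(1)\le re^{a+D_0}$ and $I(2)\le e^{D_0}$. Together with Lemma 2, this yields, for each $a$,
$$\sup_{\varphi\in\mathcal B_a}\ \sup_{t\ge0}\ \mathbb P_\varphi(\|x_t\|\ge R)\preceq\rho(R).\tag{5}$$

For $t\ge1$, the drift on $[t-1,t]$ is bounded by $\gamma+re^{\|x_{t-1}\|}$, and the martingale increments are tight by Kolmogorov's criterion. Thus $(x_t)$ is tight, also for random initial data. The Krylov–Bogoliubov theorem gives an invariant measure. For any invariant $\mu$, apply Lemma 2 with initial law $\mu$ and let $t\to\infty$. This gives the tail bound, with the constant of Lemma 2. ∎

We need the following standard support estimate.

**Lemma 3.** Assume (H2). Let $p$ be Lipschitz on $[0,T]$, with $p(0)=\varphi(0)$ and $\|\varphi\|,|p|,|\dot p|\le R$. For $0<\varepsilon\le1$,
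$$\mathbb P_\varphi\Big(\max_{[0,T]}|x-p|<\varepsilon\Big)\ge c>0,$$
where $c$ depends only on $R,T,\varepsilon,r,\gamma,\beta$ and a lower bound for $|b|$ on $\mathcal B_{R+1}$.

*Proof.* Let $\tau$ be the exit time of $x-p$ from $(-\varepsilon,\varepsilon)$. Before $\tau$, $|(\dot p-A(x_t))/b(x_t)|$ is bounded by a constant $\Theta$. Girsanov's theorem gives a measure $\mathbb Q$ under which $x-p$, stopped at $\tau\wedge T$, is a martingale with quadratic variation at most $\beta^2T$. By time change, $\mathbb Q(\tau>T)\ge\mathbb P(\max_{[0,\beta^2T]}|W|<\varepsilon)$. By Cauchy–Schwarz, $\mathbb P_\varphi(\tau>T)\ge e^{-\Theta^2T}\mathbb Q(\tau>T)^2$. ∎

**Proof of Theorem A(2).** Choose $\kappa_1,K_1>0$ with $g(u)\le-\kappa_1$ whenever $\max u\le-K_1$. Let $E=\{u:\max u\le-K_1-1\}$. The event $\sup_t(M(t)-\kappa_1t)<1$ has probability at least $1-e^{-2\kappa_1/\beta^2}$. On this event, a solution started in $E$ never reaches $-K_1$, and $x(t)\le x(0)+M(t)-\kappa_1t\to-\infty$.

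By (4), there is $R_1$, independent of $\varphi$, such that with probability at least $1/2$ both $\max x_3\le R_1$ and $D_2\le R_1$. If also $\min x_3\le-K_1-1-2R_1$, then $x_4\in E$ by (2). Hence
$$\mathbb P_\varphi(x_4\in E)+\mathbb P_\varphi(\|x_3\|\le K_1+1+2R_1)\ge\tfrac12.$$
By Lemma 3, $E$ is reached from this ball with probability bounded below. Thus $\inf_\varphi\mathbb P_\varphi(x(t)\to-\infty)>0$. The Markov property and Lévy's zero–one law show that this probability is $1$. ∎

## 3. Proof of Theorem B

**Lemma 4.** Let $\xi_j\ge0$ be adapted to $(\mathcal G_j)$, with $\mathbb P(\xi_j\ge R\mid\mathcal G_{j-1})\le R^C\rho(R)$ for $R\ge2$. There is $C_1=C_1(C,\beta)$ such that
$$\mathbb P(\xi_1+\dots+\xi_n\ge C_1n)\preceq\rho(n).$$

*Proof.* Let $n\ge e^2$ and $\theta=(\log n)^2/(4\beta^2n)$. Since $(\log s)^2/s$ decreases for $s\ge e^2$, we have $e^{\theta(s\wedge n)}\le\rho(s\vee e^2)^{-1/2}$. Therefore
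$$\mathbb E[e^{\theta(\xi_j\wedge n)}\mid\mathcal G_{j-1}]\le1+\theta\,\mathbb E[\xi_j\,\rho(\xi_j\vee e^2)^{-1/2}\mid\mathcal G_{j-1}]\le e^{C'\theta}.$$
With $C_1=C'+2$, the probability in question is at most $n^{C+1}\rho(n)+e^{-2\theta n}$, and $e^{-2\theta n}=\rho(n)$. ∎

**Lemma 5.** Fix $T\ge2$, and let $\delta$ be small enough in terms of $T$. Suppose that on $\mathcal B_{R+1}$ the Lipschitz constants of $A$ and $b$, and also $1/|b|$, are at most $L=\delta^{-1/10}$. If $\|u-v\|\le\delta$, there is a coupling $(U,V)$ of $P_T(u)$ and $P_T(v)$, measurable in $(u,v)$, with
$$\mathbb P(\|U-V\|>\delta^{5/4})\le\delta^{1/3}+\mathbb P_u\Big(\max_{[-1,T]}|x|\ge R\Big).$$
If $b$ is constant, the right side also bounds $d_{TV}(P_T(u),P_T(v))$.

*Proof.* We may assume $\|u\|<R$. Put $\lambda=\delta^{1/2}$ and $\eta=\delta^{5/4}/2$. Let $x$ start at $u$. Let $\tilde x$ start at $v$ and solve
$$d\tilde x=A(\tilde x_t)\,dt+b(\tilde x_t)\,dW+\lambda\operatorname{sat}(\Delta/\eta)\mathbf 1_{t<\tau}\,dt.$$
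Here $\Delta=x-\tilde x$, $\operatorname{sat}$ is the projection onto $[-1,1]$, and $\tau$ is the first time that $|x|\ge R$ or $|\Delta|\ge2\delta$.

Before $\tau$ we have $|A(x_t)-A(\tilde x_t)|\le2L\delta\le\lambda/2$. The martingale part $Z$ of $\Delta$, stopped at $\tau$, satisfies $d[Z]\le4L^2\delta^2dt$. Divide $[0,T]$ into cells of length $2\eta/\lambda=\delta^{3/4}$. By the inequality (3) applied to $Z$, its oscillation on every cell is at most $\eta/2$, except with probability
$$2\lceil T\delta^{-3/4}\rceil\exp(-\delta^{-1/20}/512).$$

Outside this exceptional event, $|Z(t)-Z(s)|\le\eta+\lambda(t-s)/4$ for $s\le t\le T$. So on any interval $[s,t]\subset[0,\tau\wedge T]$ where $|\Delta|\ge\eta$,
$$|\Delta(t)|\le|\Delta(s)|+\eta-\lambda(t-s)/4.$$
It follows that $|\Delta(t)|\le\max\{2\eta,\ \delta+\eta-\lambda t/4\}<2\delta$ for $t\le\tau\wedge T$. Unless $|x|$ reaches $R$, we get $\tau>T$ and $\|x_T-\tilde x_T\|\le2\eta=\delta^{5/4}$.

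The control shifts $W$ by a drift of size at most $L\lambda=\delta^{2/5}$. By Girsanov's theorem and Pinsker's inequality, the law of $\tilde x_T$ is within $\sqrt T\delta^{2/5}$ of $P_T(v)$ in total variation. Glue $(x_T,\tilde x_T)$ to a maximal coupling of these two laws. Each step is measurable in $(u,v)$.

For constant $b$, instead put $\tilde x(t)=x(t)-(u(0)-v(0))(1-t)^+$ until $|x|$ reaches $R$, and use no control afterwards. This shifts $W$ by a drift of size at most $L(L+1)\delta$. Unless $|x|$ reaches $R$, it gives $\tilde x_T=x_T$. ∎

**Step 1: joint returns to a ball.** Let $T\ge2$ and $Y_j=\|x_{jT}\|$. For $j\ge1$, Lemma 2 applied from time $jT-2$ gives
$$Y_{j+1}\le(Y_j-\kappa_0T)^++\xi_j.$$
Here $\xi_j$ is $\mathcal F_{(j+1)T}$-measurable, and it is LN conditionally on $\mathcal F_{(j-1)T}$, with a constant independent of $T$. Applying Lemma 4 to even and odd indices separately,
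$$\mathbb P(\xi_1+\dots+\xi_{2n}\ge2C_1n)\preceq\rho(n),$$
with $C_1$ independent of $T$. Fix $T$ so that $R_0:=\kappa_0T\ge6C_1$. Summing the recursion gives
$$R_0\,\#\{1\le j\le2n:Y_j>R_0\}\le Y_1+\xi_1+\dots+\xi_{2n}.$$

If $Y_1$ is LN, this count is less than $n/2$, except with probability $\preceq\rho(n)$. Therefore *every* coupling $(U_j,V_j)$ of two such chains with kernel $P_T$ satisfies
$$\mathbb P\big((U_j,V_j)\notin\mathcal B_{R_0}^2\text{ for all }j\in(n,2n]\big)\preceq\rho(n).\tag{6}$$
By (5), this is uniform over initial states in $\mathcal B_{R_0}^2$.

**Step 2: one coupling attempt.** Choose $c>0$ with $kc<\log(5/4)$, where $k$ is from (H3). For $j\ge1$ put
$$\delta_j=\exp\big(-(5/4)^{j+j_0}\big),\qquad R_j=c(j+j_0).$$
If $j_0$ is large, Lemma 5 applies to every pair $(\delta_j,R_j)$. Note that $\delta_{j+1}=\delta_j^{5/4}$.

An attempt starts in $\mathcal B_{R_0}^2$. In its first step the two chains move independently, and the attempt fails unless both land in $\mathcal B_{\delta_1/2}$. By Lemma 3 they do so with probability at least some $\pi_1=\pi_1(j_0)>0$. If the attempt has survived step $j$, the next step uses Lemma 5 with $(\delta_j,R_j)$. It fails at that step if the resulting distance exceeds $\delta_{j+1}$.

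Given survival of step 1, Lemma 5 and (5) with $a=1$ show that failure at step $j+1$ has probability $\preceq\rho(j+j_0)$. The constant does not depend on $j_0$. Fix $j_0$ so large that these bounds sum to at most $1/2$. Then an attempt survives forever with probability at least $\pi_1/2$, and it fails at a step later than $n$ with probability $\preceq\rho(n)$.

**Step 3: repeated attempts.** Let $\mu$ be any invariant measure, and let $0\le s<T$. Start the chains with laws $P_s(\varphi)$ and $\mu$. Initially, and after each failure, run them independently until both lie in $\mathcal B_{R_0}$, and then begin an attempt. Each marginal is a Markov chain with kernel $P_T$.

By (6), the waiting time for the first attempt is LN, uniformly in $s$. Let $\ell_i$ be the number of steps between the starts of attempts $i$ and $i+1$, with $\ell_i=0$ if attempt $i$ never fails or does not take place. If $\ell_i>2n$, then either attempt $i$ fails after its $n$th step, or there is no joint return during its steps $(n,2n]$. So $\ell_i$ is LN, uniformly, given the past at the start of attempt $i$.

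More than $n$ attempts are needed with probability at most $(1-\pi_1/2)^n$. By Lemma 4, for some $C_2$ the successful attempt begins before step $C_2n$, except with probability $\preceq\rho(n)$. It has then lasted at least $n$ steps by step $(C_2+1)n$.

Thus, for some $c'>0$ and $n=\lfloor c't\rfloor$, we have a coupling of $P_t(\varphi)$ and $\mu$ with
$$\mathbb P(\|U-V\|>\delta_n)\preceq\rho(t).$$
This gives $d(P_t(\varphi),\mu)\preceq\rho(t)$. Since $\mu$ was arbitrary, it also gives uniqueness. For constant $b$, one more step, using the last assertion of Lemma 5 with $(\delta_n,R_n)$ together with (5), gives the bound in total variation. ∎

## 4. Proof of Theorem C

Now $B(t)=\kappa t+\beta W(t)$. Only the lower bounds remain. Write $H(R)=\mu(u(0)\le-R)$.

### The stationary tail

For large $L$, put $t_0=(\sqrt L-1)/L$ and
$$p(t)=\begin{cases}\log L-2\log(1+L(t_0-t)),&0\le t\le t_0,\\ \log L+L\min\{t-t_0,1\},&t_0\le t\le3.\end{cases}$$
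Then
$$p(0)=0,\qquad \dot p\ge0,\qquad \int_0^{t_0}e^p\le1,\qquad \int_0^3\dot p^2\le L^2+4L.$$
The Cameron–Martin formula and the symmetry of $W$ give
$$\mathbb P\Big(\max_{[0,3]}|B-p|\le1\Big)\ge c\exp\Big(-\frac{L^2+4L}{2\beta^2}\Big).$$

Suppose this event occurs and $\|x_0\|\le1$. By (2), $x\le p+2$ on $[0,3]$, so $r\int_{-1}^{t_0}e^x\le C_0:=r(e+e^2)$. By (2) again, $x\ge p-2-C_0$ on $[0,t_0+1]$. Hence
$$x(3)\le p(3)+2-I(t_0+1)\le\log L+L+2-re^{-2-C_0}(e^L-1).$$
With $L=\log R+C$ for a suitable $C$, this is at most $-R$ for large $R$. Since $\mu(\mathcal B_1)>0$ by Lemma 3, stationarity gives
$$H(R)\ge R^{-C}\rho(R)\qquad\text{for large }R.\tag{7}$$

### The distance to equilibrium

Fix $\varphi$. For large $t$, put $m=t^{3/5}$, $w=t^{9/10}$ and $n=t-m$. There is $R\in[(\kappa+1)t,(\kappa+2)t]$ with
$$H(R-4w)\le2H(R).\tag{8}$$
Otherwise $H((\kappa+2)t)\le2^{-\lfloor t/(4w)\rfloor}$, contradicting (7). Put $z=-R+\kappa n$, so that $z\le-t$.

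**Claim 1.** For large $t$, $\ q:=\mathbb P_\varphi(x(m)\le-R+2w)\le H(R)/8$.

*Proof.* Suppose not. By (7), $\ell:=\sqrt{2\log(1/q)}\le\sqrt2\,(\log t)/\beta$ for large $t$. Let
$$\Gamma=\{\psi:\ \psi(0)=\varphi(0),\ \|\psi-\varphi\|\le\varepsilon\},$$
with $\varepsilon$ so small that $\|r(e^\psi-e^\varphi)/\beta\|\le\beta/20$ on $\Gamma$.

For $\psi\in\Gamma$, the solutions from $\psi$ and $\varphi$ are related on $[0,\infty)$ by a deterministic Cameron–Martin shift of $W$, of norm $a\le\beta/20$. The corresponding density is $e^{aG-a^2/2}$, with $G$ standard normal. Since $\mathbb P(G<-\ell)\le q/2$,
$$\mathbb P_\psi(x(m)\le-R+2w)\ge\tfrac q2e^{-a\ell-a^2/2}\ge q\,t^{-1/10}.\tag{9}$$

Next, $\pi_0:=\mathbb P_\mu(x_s\in\Gamma\text{ for some }s\in[0,3])$ is positive. To see this, apply Lemma 3 to a path $p$ that has $\|p_2-\varphi\|<\varepsilon/2$ and strictly crosses the level $\varphi(0)$ at time $2$. Every path close enough to $p$ has a segment in $\Gamma$ at a time near $2$.

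Let $N=\lfloor w/(2\kappa(m+4))\rfloor$ and $S=N(m+4)$. Then $N\asymp t^{3/10}$ and $\kappa S\le w/2$. For the stationary process and $0\le j<N$, let $\tau_j$ be the first time $s\ge j(m+4)$ with $x_s\in\Gamma$. Let $E_j$ be the event that
$$\tau_j\le j(m+4)+3,\qquad x(\tau_j+m)\le-R+2w,\qquad x\le-R+4w\ \text{ on }[\tau_j+m,S].$$
By (2), the third condition has conditional probability at least $1/2$ given the first two. The strong Markov property and (9) give $\mathbb P_\mu(E_j)\ge\frac12\pi_0\,q\,t^{-1/10}$.

The events $E_j$ are disjoint. Indeed, $-R+4w<\varphi(0)$, so $E_j$ excludes visits to $\Gamma$ during $[\tau_j+m,S]$. Each $E_j$ implies $x(S)\le-R+4w$. By (8),
$$2H(R)\ge\tfrac12N\pi_0\,q\,t^{-1/10}\ge c\,t^{1/5}q.$$
For large $t$ this contradicts $q>H(R)/8$. ∎

Let $\chi(a)=\min\{1,(z+1-a)^+\}$, and define
$$f(u)=\mathbb E_u\big[\mathbf 1_{\{x(2)>-R+2w\}}\,\chi(x(2+n))\big].$$

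**Claim 2.** $\sup_uf(u)\le t^C\rho(w)$.

*Proof.* Let $\tau$ be the last time in $[2,2+n]$ at which $x\ge-\log(rt)$, with $\tau=2$ if there is none. Then $r\int_{\tau-1}^{n+1}e^x\le I(\tau)+1$. By (2),
$$x(2+n)\ge\min\{-\log(rt),\ x(2)+\kappa n\}-1-\max_{[2,2+n]}I-2\beta\max_{[0,2+n]}|W|.$$
If $x(2)>-R+2w$, the minimum is at least $z+2w$. So $x(2+n)\le z+1$ forces $\max I+2\beta\max|W|\ge2w-2$. Now apply Lemma 1, a union bound and (3). ∎

If $x(m)\le-R$ and $W(t)\le W(m)$, then $x(t)\le z$ by (2). Using this, Claim 1 and the Markov property at time $m-2$, we get
$$\mathbb E_\mu\chi(x(t))\ge\mu(f)+\tfrac12H(R),\qquad \mathbb E_\varphi\chi(x(t))\le P_{m-2}f(\varphi)+\tfrac18H(R).$$
By Claim 2, Theorem B and (7),
$$|P_{m-2}f(\varphi)-\mu(f)|\le t^C\rho(w)\rho(m)=t^C\rho(t)^{117/100}=o(H(R)).$$
The function $u\mapsto\chi(u(0))$ is 1-Lipschitz for $1\wedge\|\cdot\|$. Hence, for large $t$,
$$d(P_t(\varphi),\mu)\ge H(R)/4\ge t^{-C}\rho(t).\qquad∎$$

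## 5. Proof of Theorem D

We build a noise coefficient that remembers a sign. When $y$ is at level $k$, the coefficient uses the sign that was used during a recent visit to level $k+1$. That sign can be recovered from the present segment through quadratic variation.

### The class of coefficients

Put $\bar\sigma=(\sigma_0+\sigma_1)/2$ and $\varepsilon=(\sigma_1-\sigma_0)/3$. Let $J_1=(-\infty,2)$ and $J_k=(k,k+1)$ for $k\ge2$. Let $\chi_k(y)=\min\{1,\operatorname{dist}(y,\mathbb R\setminus J_k)\}$. Call $h$ *admissible* if
$$h(v)=\bar\sigma+\varepsilon\sum_{k\ge1}\chi_k(v(0))\Big[\tfrac12\tanh v(-1)+F_k(v)\Big],\tag{10}$$
where each $F_k:\mathcal C\to[-1,1]$ is Lipschitz for the $L^1$ norm. Such an $h$ takes values in $[\sigma_0,\sigma_1]$. It is locally Lipschitz, because only finitely many terms are nonzero on each ball.

Let $\mathcal S$ be the class of all stationary solutions $y=e^x-1$, indexed by $t\in\mathbb R$, for all admissible $h$. We always have $g\ge r-\sigma_1^2/2>0$, so the constants in Lemmas 2 and 3 do not depend on $h$. The following three facts hold **uniformly over $\mathcal S$**.

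**(U1)** *The laws of $x$ on any compact interval are tight.*

This follows from the proof of Theorem A(1).

**(U2)** *Given $k$ and $\eta>0$, there is $T$ such that, with probability at least $1-\eta$, we have $y\ge k+1$ throughout some unit subinterval of $[0,T]$.*

Choose $R$ with $\mathbb P(\|x_0\|>R)\le\eta/4$. With probability at least $1-\eta/2$, at least $n$ of the times $t=0,2,\dots,4n-2$ have $\|x_t\|\le R$. At each such time, Lemma 3 gives conditional probability at least some $\pi_2>0$ that $y\ge k+1$ on $[t+1,t+2]$. The failure probability is at most $\eta/2+(1-\pi_2)^n$.

**(U3)** *Given a compact interval $J$ and $\eta>0$, there are a sequence $\ell_i\downarrow0$ and a compact set $\mathcal K\subset C(J)^2$ with the following properties. The pair $(x,[x])$ lies in $\mathcal K$ with probability at least $1-\eta$. Every $(x,q)\in\mathcal K$ satisfies*
$$q(a')-q(a)=\lim_{i\to\infty}\frac1{\ell_i}\int_a^{a'-\ell_i}\big(x(s+\ell_i)-x(s)\big)^2ds\qquad\text{for all }a<a'\text{ in }J.\tag{11}$$

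Here $[x]$ is the quadratic variation from the left end of $J$, and the integral is read as $0$ if $a'-a<\ell_i$.

To prove (U3), note that the drift on $J$ is bounded in probability by (U1). The variables
$$\zeta_s=(M(s+\ell)-M(s))^2-([M]_{s+\ell}-[M]_s)$$
satisfy $\mathbb E\zeta_s^2=O(\ell^2)$, and $\mathbb E\zeta_s\zeta_{s'}=0$ for $|s-s'|\ge\ell$. So the expression in (11) converges in probability to $[x]_{a'}-[x]_a$ as $\ell\to0$, uniformly over $\mathcal S$. The convergence is also uniform in $a,a'$, by monotonicity in the endpoints and because $[x]$ is $\sigma_1^2$-Lipschitz. Choose $\ell_i$ so that the uniform error is at most $1/i$, except with probability $\eta2^{-i-1}$. These conditions are closed. Intersect them with a compact set of probability at least $1-\eta/2$, given by (U1).

### Choosing the functionals

Fix $\eta>0$ so small that
$$\tfrac12\bar\sigma\varepsilon(\tfrac12-\eta)>\eta\sigma_1^2.\tag{12}$$
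Set $T_1=0$. Suppose that $F_1,\dots,F_{k-1}$ and $T_k$ have been chosen. Let $h^\pm$ be the coefficient (10) with these functionals and with $F_j\equiv\pm1$ for $j\ge k$.

By (U2), choose $T_{k+1}$ so that, except with probability $\eta2^{-k-1}$,
$$y\ge k+1\ \text{ on some }[a,a+1]\subset[-T_{k+1},-T_k].\tag{13}$$
Take $\mathcal K$ from (U3), with $J=[-T_{k+1}-1,0]$ and error $\eta2^{-k-1}$.

Let $\Sigma^\pm\subset\mathcal C$ be the set of segments $y_t$, where $y=e^x-1$ and $(x,q)\in\mathcal K$, for which there is $a$ with $-T_{k+1}\le a\le t-1\le-1$ and
$$y\ge k+1\ \text{ on }[a,a+1],\qquad q(s)-q(a)=\int_a^sh^\pm(y_{s'})^2ds'\ \text{ for }s\in[a,t].$$
Both sets are compact, being continuous images of compact sets of quadruples $(x,q,a,t)$.

**Lemma 6.** $\Sigma^+\cap\Sigma^-=\emptyset$.

*Proof.* Suppose that $(y,a,t)$ for $+$ and $(\tilde y,\tilde a,\tilde t)$ for $-$ give the same segment. Translate time so that $t=\tilde t=0$, and put $a^*=\max\{a,\tilde a\}\le-1$.

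Suppose $y=\tilde y$ on $[s_0,0]$, where $a^*\le s_0\le-1$. This holds for $s_0=-1$. Formula (11) is local and translation invariant, so
$$h^+(y_s)=h^-(\tilde y_s)\qquad\text{for }s\in[s_0,0].$$
Formula (11) also shows that $y$ is not constant on any subinterval of $[s_0,0]$. Hence, for a dense set of $s$, $y(s)$ lies in some $J_j$. If $j\ge k$, then $h^+(y_s)>\bar\sigma>h^-(\tilde y_s)$, which is impossible. This settles the case $k=1$. Otherwise $j<k$, so $y\le k$ on $[s_0,0]$, and at each such $s$,
$$\tfrac12\tanh y(s-1)+F_j(y_s)=\tfrac12\tanh\tilde y(s-1)+F_j(\tilde y_s).$$
The two paths are bounded, and $F_1,\dots,F_{k-1}$ are $L^1$-Lipschitz. By continuity,
$$|y(s-1)-\tilde y(s-1)|\le C\int_{s-1}^{s_0}|y-\tilde y|\qquad\text{for all }s\in[s_0,s_0+1].$$
Gronwall's inequality gives $y=\tilde y$ on $[s_0-1,0]$.

After finitely many repetitions we may take $s_0=a^*$. Then $y=\tilde y\le k$ on $[a^*,0]$. But one of the two paths is at least $k+1$ at time $a^*$, a contradiction. ∎

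The sets $\Sigma^\pm$ are therefore disjoint and compact in $L^1$. Choose an $L^1$-Lipschitz function $F_k:\mathcal C\to[-1,1]$ that equals $\pm1$ on a neighbourhood of $\Sigma^\pm$. This completes the induction.

### The sign propagates

Consider a stationary solution for any admissible $h$ whose first $k$ functionals are the ones just chosen. For $i\in\{k,k+1\}$, define, in terms of the functionals of this $h$,
$$G_i^\pm=\{F_j(y_t)=\pm1\text{ for all }j\ge i\text{ and all }t\in[-T_i,0]\}.$$
We claim that
$$\mathbb P(G_{k+1}^\pm\setminus G_k^\pm)\le\eta2^{-k}.\tag{14}$$

Suppose that $G_{k+1}^\pm$ and (13) hold, and that $(x,[x])\in\mathcal K$. With $a$ from (13), let $t^*\le0$ be maximal such that $h(y_s)=h^\pm(y_s)$ on $[a,t^*]$. On $[a,a+1]$, only terms with $j\ge k+1$ contribute to (10), so $t^*\ge a+1$. For $t\in[a+1,t^*]$ we have $y_t\in\Sigma^\pm$, and hence $F_k(y_t)=\pm1$.

If $t^*<0$, then $F_k(y_t)=\pm1$ slightly beyond $t^*$, because $F_k=\pm1$ on a neighbourhood of $\Sigma^\pm$. Together with $G_{k+1}^\pm$, this contradicts the maximality of $t^*$. So $t^*=0$. Since $a+1\le-T_k$, the event $G_k^\pm$ holds. This proves (14).

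### Two invariant measures

Let $h$ be the coefficient (10) with all the chosen $F_k$. Let $h_n^\pm$ be obtained from $h$ by replacing $F_j$ with $\pm1$ for $j>n$. By Theorem A, the corresponding equation (1) has an invariant measure $\mu_n^\pm$. For this equation $G_{n+1}^\pm$ is the sure event, so (14) gives
$$\mu_n^\pm\big(F_j(y_0)=\pm1\text{ for all }j\le n\big)\ge1-\eta.$$

By (U1), $\mu_n^\pm$ converges weakly along a subsequence to some $\mu^\pm$. Solutions for $h_n^\pm$ and $h$ with the same initial data and noise agree until $y\ge n+1$. Under $\mu_n^\pm$, the probability that this happens before a fixed time tends to $0$, again by (U1). The Feller property then shows that $\mu^\pm$ is invariant for $h$. The portmanteau theorem gives
$$\mu^\pm\big(F_j(y_0)=\pm1\text{ for all }j\big)\ge1-\eta.\tag{15}$$

Under $\mu^\pm$, both $x(0)$ and $e^{x(0)}$ are integrable, by Theorem A and Lemma 1. Taking expectations in (1) gives
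$$\mathbb E\,y(0)=-\frac1{2r}\,\mathbb E\,h(y_0)^2.$$
In particular $\mathbb E(1+y(0))\le1$, so $\mathbb P(y(0)\le1)\ge1/2$. On the event in (15),
$$\pm(h(y_0)-\bar\sigma)\ge\tfrac\varepsilon2\mathbf 1_{\{y(0)\le1\}}.$$
By (12),
$$\pm\,\mathbb E_{\mu^\pm}\big[h(y_0)^2-\bar\sigma^2\big]\ge\tfrac12\bar\sigma\varepsilon(\tfrac12-\eta)-\eta\sigma_1^2>0.$$
Therefore
$$\mathbb E_{\mu^+}y(0)<-\frac{\bar\sigma^2}{2r}<\mathbb E_{\mu^-}y(0).\qquad∎$$
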